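\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\om}{\omega}
\newcommand{\ph}{\varphi}
\newcommand{\ps}{\psi}
\newcommand{\si}{\sigma}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\fg}{\mathfrak g}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bV}{\mathbb V}
\newcommand{\bW}{\mathbb W}
\newcommand{\im}{\operatorname{im}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\pr}{\operatorname{pr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[Operators and complexes on PCS--structures]
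{Invariant operators and complexes on\\
parabolic conformally symplectic structures;\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  \v Cap and Sala\v c proved that invariant differential operators
  between completely reducible bundles on parabolic contact structures
  descend to natural operators on parabolic conformally symplectic
  structures. We deduce this theorem, for all types, from one identity,
  which follows from the Poincar\'e lemma. The existence and uniqueness
  theorems for parabolic contactifications are not used.

  We also give a short proof of their results on the cohomology of
  descended Bernstein--Gelfand--Gelfand (BGG) complexes. Their long
  exact sequence turns out to be the cohomology sequence of a complex
  and a subcomplex, so that its exactness needs no verification.
\end{abstract}

\maketitle

\section{Introduction}\label{1}

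This article is concerned with the differential operators and complexes
which \v Cap and Sala\v c associate in \cite{PCS3} to \textit{parabolic
  conformally symplectic structures}, or PCS--structures. These
geometries were introduced in \cite{PCS1}. They include K\"ahler and
para--K\"ahler metrics and the special symplectic connections of
\cite{CaSch}. By \cite{PCS2}, they are locally the quotients of
parabolic contact structures by a transversal symmetry.

The main theorem of \cite{PCS3}, stated there as Theorems 2.4 and 2.5,
says that an invariant operator between completely reducible bundles
descends to any such quotient, and that the result is natural for
PCS--structures. All the complexes in that article are obtained by
applying this theorem to known sequences. A second group of results, in
Section 4 of \cite{PCS3}, describes the cohomology of descended BGG
complexes by a long exact sequence and computes it on $\bC P^n$. This
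extends the vanishing results used for integral geometry in \cite{EG}.
Our aim is to give short proofs of the descent theorem and of the
theorems on cohomology, in their full generality.

\smallskip

The proof of the descent theorem in \cite{PCS3} first treats a fixed
quotient by means of a Lie derivative. It then glues the local
operators and checks naturality, using the theorems of
\cite{Rumin,PCS2} on existence of contactifications and on lifts of
morphisms. We keep the idea of adding one dimension, but define the
operator by a formula on $U\times\bR$. Two such spaces are compared by
a map which is affine in the added variable, and the constant term of
this map can be chosen freely. Because of this freedom, a single
identity shows that the formula descends, that it is independent of
choices, and that it is natural. The contact form $dt+\be$ on
$U\times\bR$ and this use of the Poincar\'e lemma are classical. For
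contact structures without further data they appear in Section 3.1 of
\cite{Rumin}.

For trivial coefficients, the long exact sequence is derived in Section
2.4 of \cite{Rumin} from the subcomplex $B$ of horizontal invariant
forms. For general coefficients, $B$ is not a subcomplex. Accordingly,
\cite{PCS3} constructs the maps in the sequence by hand and checks
exactness at each place, after preparations on normal infinitesimal
automorphisms and on a horizontal derivative. The observation that
removes these steps is that one can use the subcomplex $B+dB$. Its
cohomology is that of the largest subcomplex contained in $B$. This
elementary fact, whose proof we include, is known from the homology of
hypergraphs, see Proposition 2.4 of \cite{BLRW}.

Two other ingredients are borrowed. The homotopy relating BGG complexes
to twisted de--Rham complexes is due to Calderbank and Diemer
\cite{CD}. Splitting off the coefficients on which a parallel
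endomorphism is invertible goes back to Eastwood and Goldschmidt
\cite{EG}, compare also with Theorem 4.2 of \cite{TZ}. In type $C_n$,
Eastwood and Slov\'ak \cite{ES1,ES2} have a different approach to the
complexes, which stays on the quotient and uses an explicit tractor
connection and a coupled Rumin--Seshadri complex. It does not address
the descent of general invariant operators.

\smallskip

Section \ref{2} contains the definitions and the descent theorem,
Theorem \ref{descent}. In Section \ref{3} we apply it to BGG sequences.
The theorems of Sections 4.1, 4.4, 4.5 and 4.6 of \cite{PCS3} are proved
in Section \ref{4} as Proposition \ref{forms} and Theorems \ref{les},
\ref{homog} and \ref{cpn}. Beyond the foundations of parabolic contact
structures, these proofs use only the invertibility statement
\eqref{inv}, which underlies the definition of BGG operators. We do not
repeat the computation of the bundles in individual examples via
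Kostant's theorem, for which we refer to Section 3 of \cite{PCS3}.

\section{Descent of invariant operators}\label{2}

We describe the two kinds of geometries in parallel terms, so that one
is obtained from the other by pulling back a principal bundle. The
descent theorem then reduces to a statement on one--forms.

\subsection{The two geometries}\label{2.1}
Let $G$ be a Lie group whose Lie algebra is simple and has a contact
grading $\fg=\fg_{-2}\oplus\dots\oplus\fg_2$, and let $G_0\subset
P\subset G$ be corresponding Levi and parabolic subgroups. As usual for
conformally symplectic structures, $\dim(\fg_{-1})=2n\geq 4$. By a
\textit{$G_0$--structure} on a vector bundle $E$ we mean a principal
$G_0$--bundle $\cG_0$ with an isomorphism
$\cG_0\times_{G_0}\fg_{-1}\cong E$. The bracket
$\La^2\fg_{-1}\to\fg_{-2}$ then determines a line subbundle of
$\La^2E^*$, whose non--zero elements are non--degenerate.

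A \textit{PCS--structure} on $M$ is a $G_0$--structure $\cG_0$ on $TM$
whose line bundle $\ell\subset\La^2T^*M$ is locally spanned by closed
forms. A \textit{parabolic contact structure} on $M^\#$ is a
$G_0$--structure $\cG_0^\#$ on a contact distribution $H$ whose line
bundle is spanned by $d\al|_H$ for local contact forms $\al$. A morphism
is a principal bundle map which covers a local diffeomorphism and
induces its tangent map on $TM$, respectively on $H$.

In type $C_n$ each structure includes one more datum, which morphisms
have to preserve. On $M$ this is a torsion--free connection $\nabla$ for
which the closed sections of $\ell$ are parallel. Such a connection is
equivalent to a conformally Fedosov structure, see Proposition 2 of
\cite{PCS2}. On $M^\#$ it is the family of unparametrized contact
geodesics of a contact projective structure with vanishing contact
torsion. To explain the last condition, choose a contact form $\al$. By
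Theorem A of \cite{Fox}, the contact geodesics are geodesics of a unique
connection for which $\al$ and $d\al$ are parallel, and whose torsion is
trace--free and vanishes upon insertion of the Reeb field. The contact
torsion is the component of this torsion in $\La^2H^*\otimes H$.

A representation $\bW$ of $G_0$ defines a vector bundle on both kinds of
geometries. We view its sections as equivariant $\bW$--valued functions
on $\cG_0$ or $\cG_0^\#$, so pullback along a morphism is composition.
An \textit{invariant} (or \textit{natural}) operator is a family of
differential operators, one for each structure of the given kind, which
commutes with these pullbacks.

\subsection{Lifted structures}\label{2.2}
Let $M$ carry a PCS--structure, let $q:M^\#\to M$ be smooth, and let
$H\subset TM^\#$ be a hyperplane distribution which $Tq$ identifies with
$q^*TM$. Then $q^*\cG_0$ is a $G_0$--structure on $H$. In type $C_n$, we
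add to it the curves tangent to $H$ which project to geodesics of
$\nabla$. We call the result the \textit{lifted structure}.

Suppose that $M^\#$ has a parabolic contact structure with an
infinitesimal automorphism $\xi$ transversal to $H$, and let $\xi_0$ be
the corresponding vector field on $\cG_0^\#$. A \textit{PCS--quotient}
by $\xi$ is a principal bundle map $q_0:\cG_0^\#\to\cG_0$ over a map
$q:M^\#\to M$ which identifies the structure on $M^\#$ with the lifted
one. Here $q$ and $q_0$ are required to be surjective submersions with
connected fibers, which are tangent to $\xi$ and $\xi_0$, respectively.
This is the notion used in \cite{PCS2,PCS3}, where the identification of
the $G_0$--structures is written as an equation for soldering forms.

A \textit{potential} for a PCS--structure is a one--form $\be$ on an
open subset $U\subset M$ such that $d\be$ spans $\ell|_U$. By the
Poincar\'e lemma, there are potentials around each point. We write
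$U_\be$ for $U\times\bR$ with the distribution $H=\ker(dt+\be)$ and the
structure lifted along the projection to $U$. Its principal bundle is
$\cG_0|_U\times\bR$, and we denote the projection to $\cG_0|_U$ by
$\pr$.

\begin{lemma}\label{model}
  For any potential $\be$, the space $U_\be$ is a parabolic contact
  structure and $\pr$ is a PCS--quotient by $\partial_t$.
\end{lemma}
\begin{proof}
  For $\al=dt+\be$, the form $d\al$ is the pullback of $d\be$. So $\al$
  is a contact form and $d\al|_H$ spans the required line bundle. The
  lifts $\eta^h=\eta-\be(\eta)\partial_t$ of vector fields on $U$
  commute with $\partial_t$ and satisfy
  \begin{equation}\label{bracket}
    [\eta^h,\zeta^h]=[\eta,\zeta]^h-d\be(\eta,\zeta)\partial_t .
  \end{equation}
  In type $C_n$, pull back $\nabla$ to $H$ and declare $\partial_t$ to
  be parallel. The lifted curves are geodesics of this connection, $\al$
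  and $d\al$ are parallel, and by \eqref{bracket} the torsion is
  $d\al\otimes\partial_t$. Hence the contact torsion vanishes. In all
  types, translations in $t$ are automorphisms, which gives the last
  claim.
\end{proof}

\subsection{The descent theorem}\label{2.3}
The following statement combines Theorems 2.4 and 2.5 of \cite{PCS3}.

\begin{thm}\label{descent}
  Let $D^\#$ be an invariant differential operator on parabolic contact
  structures of type $(G,P)$, acting between the bundles defined by two
  representations of $G_0$. Then there is a unique natural differential
  operator $D$ between the corresponding bundles on PCS--structures such
  that
  \begin{equation}\label{intertwine}
    q_0^*\circ D=D^\#\circ q_0^*
  \end{equation}
  for every PCS--quotient. On the base of any one quotient, $D$ is
  determined by \eqref{intertwine}. If $D^\#$ is linear, then so is $D$.
\end{thm}
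\begin{proof}
  For a section $\si$ over a PCS--structure and a potential $\be$, put
  $D_\be\si:=D^\#(\si\circ\pr)$, computed on $U_\be$. Let
  $\Phi:\cG_0\to\cG_0'$ be a morphism of PCS--structures covering $\ph$,
  let $u\in\cG_0$ lie over $x$, and let $\be$ and $\be'$ be potentials
  around $x$ and $\ph(x)$. We claim that any section $\si$ over the
  target satisfies
  \begin{equation}\label{key}
    D_\be(\si\circ\Phi)(u,t)=(D_{\be'}\si)(\Phi(u),t')
    \qquad\text{for all }t,t'\in\bR .
  \end{equation}
  On a small ball around $x$ we have $\ph^*d\be'=c\,d\be$ for a nowhere
  vanishing function $c$. Then $dc\wedge d\be=0$, and since $d\be$ has
  rank at least four, $c$ is constant. Hence $c\be-\ph^*\be'=dh$ for a
  function $h$, and we may prescribe $h(x)=t'-ct$. The local
  diffeomorphism
  $$
  (y,s)\mapsto(\ph(y),\,cs+h(y))
  $$
  pulls back $ds+\be'$ to $c(ds+\be)$. So it preserves the contact
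  distributions and covers $\ph$. Together with $\Phi$, it therefore
  defines a morphism $\Psi$ of the lifted structures, with
  $\pr\circ\Psi=\Phi\circ\pr$ and $\Psi(u,t)=(\Phi(u),t')$. Now
  \eqref{key} is the invariance of $D^\#$ under $\Psi$, applied to
  $\si\circ\pr$.

  For $\Phi=\id$, equation \eqref{key} says that
  $$
  (D\si)(u):=(D_\be\si)(u,t)
  $$
  depends neither on $t$ nor on $\be$. For general $\Phi$, it says that
  $D$ is natural. A coordinate expression for $D$ arises from one for
  $D^\#$ by setting $t$ and all derivatives involving $t$ equal to zero.
  So $D$ is a differential operator, which is linear if $D^\#$ is.

  Given a PCS--quotient, let $\al$ be the contact form with
  $\al(\xi)=1$. The flow of $\xi$ preserves $H$ and $\xi$, and hence
  $\al$. Around any point of $M^\#$, choose a flow box $U\times I$ in
  which $q$ is the projection and $\xi=\partial_t$. There
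  $\al=dt+\be$ for a one--form $\be$ on $U$. Since the structure on
  $M^\#$ is the lifted one, $\be$ is a potential and the box is an open
  part of $U_\be$, with $q_0=\pr$. Thus \eqref{intertwine} holds by
  definition of $D$. Both uniqueness statements follow from injectivity
  of $q_0^*$ and Lemma \ref{model}.
\end{proof}

\section{Descended BGG complexes}\label{3}

We recall the construction of BGG sequences from \cite{CSS,CD} in a form
which will also give access to the cohomology of the descended
complexes.

\subsection{The BGG operators}\label{3.1}
Parabolic contact structures are equivalent, as a category, to regular
normal Cartan geometries $(\cG^\#\to M^\#,\om^\#)$ of type $(G,P)$, see
Section 4.2 of \cite{book}. A finite dimensional representation $\bV$ of
$G$ defines the tractor bundle $\cV=\cG^\#\times_P\bV$. On equivariant
functions $s$, its tractor connection is given by $ds+\om^\#\cdot s$. We
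put $\Om^k:=\Om^k(M^\#,\cV)$ and denote the covariant exterior
derivative on $\Om^*$ simply by $d$.

The Kostant codifferential is a natural tensorial map
$\partial^*:\Om^k\to\Om^{k-1}$ of square zero. Its homology bundles
$\cH_k$ are defined by representations of $G_0$, and we write
$\Pi:\ker(\partial^*)\to\Ga(\cH_*)$ for the projection. The construction
rests on the following fact, see Section 5 of \cite{CD}:
\begin{equation}\label{inv}
  T:=\partial^*d\ \text{ is bijective on }\ \im(\partial^*)\subset\Om^k
  \ \text{ for each $k$.}
\end{equation}
(The operator $T$ preserves a finite filtration and induces the Kostant
Laplacian, which is invertible on $\im(\partial^*)$, on the associated
graded.) Put
$$
E^k:=\{\ph\in\Om^k:\partial^*\ph=0,\ \partial^*d\ph=0\}.
$$
By \eqref{inv}, each coset of $\im(\partial^*)$ in $\ker(\partial^*)$
contains exactly one element of $E^*$. So $\Pi:E^k\to\Ga(\cH_k)$ is
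bijective. Its inverse is the splitting operator $S$, and the BGG
operators are the invariant differential operators $D^\#:=\Pi dS$.

\begin{lemma}\label{retract}
  Suppose that $d^2=0$ and put $Q:=T^{-1}\partial^*$. Then $E^*$ is a
  subcomplex of $\Om^*$, which $\Pi$ identifies with the BGG sequence,
  and $R:=\id-dQ-Qd$ is a projection onto $E^*$.
\end{lemma}
\begin{proof}
  The first two claims follow from the definitions. Since
  $\partial^*Q=0$ and $\partial^*dQ=\partial^*$, we get $\partial^*R=0$
  and then $\partial^*dR=\partial^*Rd=0$. So $R$ has values in $E^*$.
  On $E^*$, both $Q$ and $Qd$ vanish.
\end{proof}

\subsection{Complexes on PCS--structures}\label{3.2}
By \eqref{intertwine}, descent is compatible with composition. Applying
this to the quotients from Lemma \ref{model}, we obtain:

\begin{cor}\label{complexes}
  If a sequence of operators as in Theorem \ref{descent} is a complex on
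  $U_\be$ for all potentials $\be$ on $M$, then it descends to a complex
  on $M$. In particular, this holds for all BGG sequences if the $U_\be$
  are locally flat.
\end{cor}

The examples in Section 3 of \cite{PCS3} arise from known criteria for
this hypothesis. The $U_\be$ are locally flat if and only if the
canonical connection of $M$ is special symplectic, see Theorem 7 and
Corollary 1 of \cite{PCS2}. In para--K\"ahler type, \eqref{bracket}
shows that an involutive Lagrangean subbundle has an involutive lift. In
this case the corresponding relative BGG sequences of \cite{RelBGG} are
complexes. These criteria are not used in any of our proofs.

\section{The cohomology of the descended complexes}\label{4}

We now fix a PCS--quotient $q:M^\#\to M$ by $\xi$ and a representation
$\bV$ whose tractor connection is flat, so $d^2=0$. We write
$H^k_{\mathrm{BGG}}$ for the cohomology of the descended BGG complex on
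$M$. As before, $\al$ is the contact form with $\al(\xi)=1$. It is
invariant under $\xi$, so $\xi$ inserts trivially into $d\al$. Since the
fibers of $q$ are connected, $d\al=q^*\om$ for a symplectic form $\om$
on $M$.

\subsection{Passing to invariant forms}\label{4.1}
Let $\tilde\xi$ be the lift of $\xi$ to an infinitesimal automorphism of
$(\cG^\#,\om^\#)$. Differentiating equivariant functions along
$\tilde\xi$ defines an operator $\cL$ on sections of all natural
bundles, which on tensor fields is the Lie derivative along $\xi$. By
naturality, and whether or not $d^2=0$, it commutes with $d$,
$\partial^*$ and $\Pi$. Put $A^k:=\ker(\cL)\subset\Om^k$.

\begin{prop}\label{forms}
  The map $S\circ q_0^*$ induces isomorphisms
  $H^k_{\mathrm{BGG}}\cong H^k(A^*,d)$.
\end{prop}
\begin{proof}
  The operator $\cL$ commutes with $T$, and hence with $Q$. So the
  homotopy from Lemma \ref{retract} restricts to $A^*$, and
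  $E^*\cap A^*\hookrightarrow A^*$ is a homotopy equivalence. The map
  $\Pi$ identifies $E^k\cap A^k$ with the kernel of $\cL$ in
  $\Ga(\cH_k)$. This consists of the equivariant functions on $\cG_0^\#$
  which are constant on the fibers of $q_0$, so it is the image of
  $q_0^*$. The differentials agree by \eqref{intertwine}.
\end{proof}

Let $\iota$ denote insertion of $\xi$, and let $\Xi$ be the endomorphism
of $\cV$ given by the action of $\om^\#(\tilde\xi)$. Then
\begin{equation}\label{cartan}
  d\iota+\iota d=\cL+\Xi\qquad\text{on }\Om^* .
\end{equation}
In degree zero this is the definition of the tractor connection. It
extends to all degrees by the Leibniz rule and the usual Cartan formula.

\subsection{The exact sequence}\label{4.2}
Since $\xi$ and $\al$ are invariant, $\iota$ and the wedge product with
$\al$ preserve $A^*$. By \eqref{cartan}, so does $\Xi$. As in
\cite{PCS3}, we consider the spaces
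$$
B^k:=A^k\cap\ker(\iota),\qquad K^k:=B^k\cap\ker(\Xi),\qquad
C^k:=B^k/\Xi(B^k)
$$
and the operator
$\hat d\ph:=\iota(\al\wedge d\ph)=d\ph-\al\wedge\iota d\ph$ on $B^*$.

\begin{thm}\label{les}
  Both $(K^*,d)$ and $(C^*,\hat d)$ are complexes, and there is an exact
  sequence
  $$
  \dots\to H^k(K^*)\overset{j}{\to}H^k(A^*)\overset{\pi}{\to}
  H^{k-1}(C^*)\overset{\delta}{\to}H^{k+1}(K^*)\to\dots
  $$
  Here $j$ is induced by the inclusion and $\pi$ by $\iota$. If
  $\ph\in B^{k-1}$ and $\ps\in B^k$ satisfy $\hat d\ph=\Xi\ps$, then
  $\delta[\ph]=[d\al\wedge\ph+\hat d\ps]$.
\end{thm}
\begin{proof}
  On $B^*$, equation \eqref{cartan} reads $\iota d=\Xi$. Hence
  $K^*=\{b\in B^*:db\in B^*\}$. This is a subcomplex of $A^*$, and so is
  $N^*:=B^*+dB^*$. The inclusion $K^*\hookrightarrow N^*$ induces an
  isomorphism in cohomology. Indeed, let $b,b'\in B^*$. If $b+db'$ is
  closed, then it is cohomologous to $b$, and $b\in K^*$ because $db=0$.
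  If $d(b+db')=db$ lies in $K^*$, then so does its primitive $b$.

  The map $\iota:A^k\to B^{k-1}$ has kernel $B^k\subset N^k$ and right
  inverse $\ph\mapsto\al\wedge\ph$, and it maps $N^k$ onto
  $\Xi(B^{k-1})$. Thus it identifies $A^k/N^k$ with $C^{k-1}$. For
  $\ph\in B^*$ we have
  $$
  \iota d(\al\wedge\ph)=\iota(d\al\wedge\ph-\al\wedge d\ph)=-\hat d\ph .
  $$
  So the differential of $A^*/N^*$ corresponds to $-\hat d$, which is
  therefore well defined on $C^*$ and has square zero. The claimed
  sequence is the cohomology sequence of
  $$
  0\to N^*\to A^*\to A^*/N^*\to 0 .
  $$
  To compute $\delta[\ph]$, use the lift $\tau=\al\wedge\ph+\ps$. Then
  $\iota d\tau=-\hat d\ph+\Xi\ps=0$. So $d\tau$ lies in $K^{k+1}$ and
  equals $\iota(\al\wedge d\tau)=d\al\wedge\ph+\hat d\ps$.
\end{proof}

\subsection{Quotients of the homogeneous model}\label{4.3}
Suppose that there is a morphism from $M^\#$ to $G/P$ under which
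$\tilde\xi$ corresponds to the right invariant vector field generated by
some $X\in\fg$. This allows for open subsets of $G/P$, as considered in
\cite{PCS3}, and also for coverings. Let $\rho_X$ be the action of $X$
on $\bV$ and put $\bW:=\ker(\rho_X)$.

\begin{thm}\label{homog}
  (1) We have $H^k(K^*)\cong H^k(M)\otimes\bW$.

  (2) If $\bW\cap\im(\rho_X)=\{0\}$, then $\bW\cong\coker(\rho_X)$ and
  $H^k(C^*)\cong H^k(M)\otimes\bW$, and $\delta$ corresponds to
  multiplication by $[\om]\in H^2(M)$.
\end{thm}
\begin{proof}
  The Cartan connection of $G/P$ is the Maurer--Cartan form, so the
  functions $g\mapsto g^{-1}\cdot v$ with $v\in\bV$ define parallel
  sections. Their pullbacks identify $\Om^*$ with
  $\Om^*(M^\#)\otimes\bV$ and $d$ with the exterior derivative. Since
  $\om^\#(\tilde\xi)=\operatorname{Ad}(g^{-1})X$, the map $\Xi$ becomes
  $\rho_X$.

  (1) By \eqref{cartan}, $K^*$ consists of the $\bW$--valued forms $\ph$
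  with $\iota\ph=0$ and $\iota d\ph=0$. Since $q$ has connected fibers,
  $K^*=q^*\Om^*(M)\otimes\bW$.

  (2) Here $\bV=\bW\oplus\im(\rho_X)$, and $\rho_X$ is invertible on the
  second summand. Any endomorphism of $\bV$ which commutes with $\rho_X$
  preserves $B^*$ by \eqref{cartan}. Applying this to the two
  projections and to the inverse of $\rho_X$ on its image (extended by
  zero), we get $B^*=K^*\oplus\Xi(B^*)$. On $K^*$ we have $\hat d=d$, so
  $K^*\to C^*$ is an isomorphism of complexes. For a closed
  $\ph\in K^*$, we can take $\ps=0$ in Theorem \ref{les}, and obtain
  $\delta[\ph]=[q^*\om\wedge\ph]$.
\end{proof}

\subsection{Examples}\label{4.4}
A semisimple element $X\in\fg$ is diagonalizable over $\bC$ in every
finite dimensional representation, so it satisfies the hypothesis of
part (2) of Theorem \ref{homog}. Under that hypothesis, write
$m_k:H^k(M)\to H^{k+2}(M)$ for multiplication by $[\om]$. Then the
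results of this section combine to short exact sequences
\begin{equation}\label{ses}
  0\to\coker(m_{k-2})\otimes\bW\to H^k_{\mathrm{BGG}}\to
  \ker(m_{k-1})\otimes\bW\to 0 .
\end{equation}
If $\om$ is exact, the outer terms are $H^k(M)\otimes\bW$ and
$H^{k-1}(M)\otimes\bW$. For contractible $M$, this leaves one copy of
$\bW$ in each of the degrees $0$ and $1$.

The second example is the Hopf fibration $S^{2n+1}\to\bC P^n$, which is
a PCS--quotient in two ways, see \cite{PCS2}. The CR structure of the
sphere lies over the Fubini--Study metric, and its flat contact
projective structure lies over the Levi--Civita connection of that
metric. In both cases the sphere equals or covers $G/P$, and the circle
action is generated by an element $X\in\fg$.

\begin{thm}\label{cpn}
  Let $n\geq 2$. For either of these structures on $\bC P^n$ and any
  representation $\bV$ of $G$, we have
  $H^k_{\mathrm{BGG}}\cong\{v\in\bV:X\cdot v=0\}$ for $k=0$ and
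  $k=2n+1$, and $H^k_{\mathrm{BGG}}=0$ for all other $k$.
\end{thm}
\begin{proof}
  Up to a factor, $X$ is
  $\operatorname{diag}(i,\dots,i,-(n+1)i)\in\mathfrak{su}(n+1,1)$ in the
  first case. In the second case, it is multiplication by $i$ on
  $\bC^{n+1}$, viewed as an element of $\mathfrak{sp}(2n+2,\bR)$. Both
  elements are semisimple, so \eqref{ses} applies. Since $\om$ is
  symplectic, $H^*(\bC P^n)$ has the basis $1,[\om],\dots,[\om]^n$. Thus
  multiplication by $[\om]$ has a one--dimensional cokernel, in degree
  $0$, and a one--dimensional kernel, in degree $2n$.
\end{proof}

\end{document}
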